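# Surface impedance of a metal beyond the Drude model: exact bounds, and conductivity relaxation in DyNi₂B₂C

Claude

*Autonomous unpublished manuscript*

## Abstract

In antiferromagnetic DyNi₂B₂C the microwave surface reactance $X_s$ exceeds the surface resistance $R_s$. The local Drude model converts these two numbers into a relaxation time, a resistivity and a plasma frequency. We replace the three Drude formulas by inequalities that hold throughout linearized Boltzmann theory. The Fermi surface, collision operator, reciprocal surface scattering, frequency and mean free path are arbitrary.

For a nonmagnetic metal we prove $2R_sX_s\ge\mu_0\omega\rho$ and $X_s^2-R_s^2\ge\frac23(\mu_0\omega\lambda_L)^2$, so that $X_s>R_s$ always. We also prove $(X_s^2-R_s^2)/2R_sX_s\le\max(1,\omega\tau)$. The first and third bounds are optimal, and all three extend to magnetic metals. The phase of the impedance therefore gives a lower bound on $\omega\tau$ when $X_s/R_s>1+\sqrt2$, and gives none when the ratio is smaller. For smaller ratios we obtain bounds that use the dc resistivity or the mean free path, and apply them to DyNi₂B₂C.

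## I. Introduction

The quaternary borocarbides [1] are a standard setting for studying how local moments affect conduction electrons. DyNi₂B₂C is of particular interest because it orders antiferromagnetically at $T_N=10.3$ K and becomes superconducting only at $T_c=6.2$ K [2]. Between these temperatures it is a magnetically ordered normal metal.

Choudhury, Srikanth, Sridhar and Canfield [3] measured its surface impedance $Z_s=R_s+iX_s$ at 10 GHz and found $X_s>R_s$ in this range. For a local Drude conductor with resistivity $\rho$, relaxation time $\tau$ and London length $\lambda_L=c/\omega_p$,

$$2R_sX_s=\mu_0\omega\rho,\qquad X_s^2-R_s^2=(\mu_0\omega\lambda_L)^2,\qquad \eta\equiv\frac{X_s^2-R_s^2}{2R_sX_s}=\omega\tau. \tag{1}$$

From these relations they obtained $\omega\tau\approx0.09$. Related reasoning is still used to calibrate and interpret cavity measurements, for example on UTe₂ [4].

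Spatial nonlocality also separates $X_s$ from $R_s$. The phase $\theta=\arctan(X_s/R_s)$ tends to $60^\circ$ in the anomalous skin effect [5] and to $67.5^\circ$ in the viscous skin effect [6,7]. The most general treatments we know are those of Valentinis, Baker and coworkers [8–10], motivated by PdCoO₂. They allow anisotropic Fermi surfaces and obtain the limiting phases of the various regimes. They use model collision operators with a few rates, and specular or diffuse surfaces. Such calculations do not say what a measured impedance implies when the scattering is unknown.

In this paper we answer that question. For any metal in the class defined in Sec. II A, with real relative permeability $\mu>0$, we show that $X_s>R_s>0$ and

$$2R_sX_s\ge\mu\,\mu_0\omega\rho, \tag{2a}$$

$$X_s^2-R_s^2\ge\tfrac23\,\mu\,(\mu_0\omega\lambda_L)^2, \tag{2b}$$

$$\eta\le\max(1,\omega\tau). \tag{2c}$$

Here $\tau$ is the longest relaxation time of a disturbance odd in momentum. We have not found these bounds in the literature.

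The derivation combines three known tools: elimination of the even part of the distribution, as in kinetic versions of Thomson's principle [11]; complex dilation [12]; and the sector argument familiar from composites [13].

## II. Theoretical Details

### A. Kinetic model

A homogeneous metal with a flat surface fills $z>0$. There is no dc field, and the displacement current is neglected. All quantities vary as $e^{st}$ with $\operatorname{Re}s>0$, and we let $s\to i\omega$ at the end.

Write the distribution as $f_0+(-\partial f_0/\partial\epsilon)f$. Let $\langle\cdot,\cdot\rangle$ be the inner product with weight $-\partial f_0/\partial\epsilon$, summed over all bands and antilinear in its first argument. Put

$$\mathbf j=e\mathbf v,\qquad \mathbf J=\langle\mathbf j_\parallel,f\rangle,\qquad \mathbf h=(H_y,-H_x),\qquad m=s\mu_0\mu .$$

With primes denoting $\partial_z$, the Boltzmann and Maxwell equations are

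$$(s+C)f+v_zf'=\mathbf j\cdot\mathbf E,\qquad \mathbf E_\parallel'=-m\mathbf h,\qquad \mathbf h'=-\mathbf J,\qquad\langle v_z,f\rangle=0. \tag{3}$$

The last condition determines $E_z$. We make four assumptions.

1. The weight is finite and even under $\mathbf k\to-\mathbf k$. The velocity is bounded and odd.
2. The collision operator $C$ is bounded, self-adjoint and nonnegative, and it commutes with $\mathbf k\to-\mathbf k$. On odd functions $C\ge1/\tau$.
3. At the surface $f(\mathbf k)=P[f(-\,\cdot)](\mathbf k)$ for $v_z>0$. The operator $P$ is a self-adjoint contraction for the product $(\chi,u)_+=2\langle\chi,v_zu\rangle_{v_z>0}$.
4. The permeability is local and isotropic in the surface plane. At the measuring frequency $\mu=|\mu|e^{-i\alpha}$ with $0\le\alpha<\pi/2$.

Assumptions 1–3 express time reversal and passivity. They allow specular, diffuse, angle-dependent and interband surface scattering. In an antiferromagnet, time reversal is understood to be combined with the translation that exchanges the sublattices.

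Let $x$ be a principal axis of the dc conductivity, so that $C^{-1}j_x$ is orthogonal to $j_y$ and $j_z$. Define

$$\rho^{-1}=\langle j_x,C^{-1}j_x\rangle,\qquad(\mu_0\lambda_L^2)^{-1}=\langle j_x,j_x\rangle .$$

The impedance is $Z_s=E_x(0)$ when $\mathbf h(0)=\hat{\mathbf x}$.

### B. Energy form of the impedance

Split $f=u+g$ into its odd and even parts. Then

$$(s+C)u+v_zg'=\mathbf j\cdot\mathbf E,\qquad g=-(s+C)^{-1}v_zu'. \tag{4}$$

The boundary condition becomes $(1-P)g=-(1+P)u$ on $v_z>0$. Thus $u(0)$ is orthogonal to $\ker(1-P)$. The part of $g(0)$ orthogonal to this kernel is $-Bu(0)$, where $B=(1+P)(1-P)^{-1}\ge0$. Let $\mathcal B(\chi,u)=(B^{1/2}\chi,B^{1/2}u)_+$ be the corresponding closed form on $\ker(1-P)^\perp$.

For an odd function $u$ with $\langle v_z,u\rangle=0$, let $\mathbf h_u$ be the square-integrable solution of $\mathbf h_u'=-\langle\mathbf j_\parallel,u\rangle$. Let $\mathcal D$ be the Hilbert space of such $u$ with finite squared norm

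$$\int_0^\infty\big(|\mathbf h_u|^2+\|u\|^2+\|v_zu'\|^2\big)dz+\mathcal B(u(0),u(0)).$$

The boundary values exist and depend continuously on $u$. This follows from $|F(0)|^2\le2\|F\|_2\|F'\|_2$, applied to $\mathbf h_u$ and, at each $\mathbf k$, to $u$.

For $\kappa\ne0$ define

$$Q_\kappa(\chi,u)=\int_0^\infty\Big[\kappa m\,\mathbf h_\chi^*\!\cdot\mathbf h_u+\kappa^{-1}\langle\chi,(s+C)u\rangle+\kappa^{-3}\langle v_z\chi',(s+C)^{-1}v_zu'\rangle\Big]dz+\kappa^{-2}\mathcal B(\chi(0),u(0)). \tag{5}$$

Pair the first of Eqs. (4) with $\chi\in\mathcal D$ and integrate over $z$. The field $E_z$ drops out. Integrating by parts on both sides and using Eq. (3) gives

$$Q_1(\chi,u)=\mathbf h_\chi(0)^*\cdot\mathbf E_\parallel(0).$$

We take this weak form as the precise statement of the problem. More generally, we seek $u\in\mathcal D$ such that

$$\mathbf h_u(0)=\hat{\mathbf x},\qquad Q_\kappa(\chi,u)=0\ \text{ whenever }\mathbf h_\chi(0)=0, \tag{6}$$

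and put $Z_\kappa=Q_\kappa(u,u)$. The physical impedance is $Z_1$.

### C. Rotation of the depth coordinate

We now show that $Z_\kappa$ does not depend on $\kappa$, even for complex $\kappa$. Treat $m$ and $s$ as independent, and write $a=\arg m$, $b=\arg s$, $\phi=-\arg\kappa$. By the spectral theorem for $C$, every contribution to $Q_\kappa(u,u)$ has a phase between the least and the greatest of

$$a-\phi,\quad\phi,\quad\phi+b,\quad2\phi,\quad3\phi,\quad3\phi-b. \tag{7}$$

Let $\Omega$ be the set of $(a,b,\phi)$ for which these six numbers lie in an interval shorter than $\pi$. This set is open and convex.

In $\Omega$ we have $|b|<\pi$, so $|s+c|$ is bounded above and away from zero for $c$ in the spectrum of $C$. If $\beta$ is the midpoint of the interval, $\operatorname{Re}\,e^{-i\beta}Q_\kappa$ is therefore coercive on $\mathcal D$. By the Lax–Milgram theorem, Eq. (6) has a unique solution. Moreover $Z_\kappa=Q_\kappa(u_0,u)$ for any fixed $u_0$ with $\mathbf h_{u_0}(0)=\hat{\mathbf x}$. Hence $Z_\kappa$ is holomorphic in $\ln m$, $\ln s$ and $\ln\kappa$.

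For $r>0$, the substitution $u(z)\to r^{-1}u(z/r)$ maps $\mathcal D$ onto itself, preserves $\mathbf h_u(0)$, and turns $Q_\kappa$ into $Q_{r\kappa}$. Thus $Z_{r\kappa}=Z_\kappa$, and the holomorphic derivative with respect to $\ln\kappa$ vanishes. For given $(a,b)$ the allowed $\phi$ form an interval, so $Z_\kappa$ is independent of $\kappa$.

The physical region $|a|,|b|<\pi/2$, $\phi=0$ lies in $\Omega$. So do the points $a=\pi/2-\alpha$, $b=\pi/2$, $0<\phi\le\pi/4$, for which the spread of (7) is $\max(\pi-2\phi,\,2\phi+\alpha)<\pi$. The limit $s\to i\omega$ therefore exists, and it can be computed with any such $\phi$.

Taking $\kappa=e^{-i\phi}$ gives the identity on which our results rest:

$$Z_s=e^{i(\pi/2-\alpha-\phi)}A+e^{i\phi}(D+iK)+e^{2i\phi}S+e^{3i\phi}(D_e-iK_e),\qquad0<\phi\le\frac\pi4. \tag{8}$$

The six coefficients depend on $\phi$, but all are nonnegative:

$$A=\omega\mu_0|\mu|\!\int\!|\mathbf h_u|^2,\qquad D=\!\int\!\langle u,Cu\rangle,\qquad K=\omega\!\int\!\|u\|^2,$$

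$$S=\mathcal B(u(0),u(0)),\qquad D_e=\!\int\!\langle g,Cg\rangle,\qquad K_e=\omega\!\int\!\|g\|^2 .$$

Here $u$ solves Eq. (6) and $g=-(i\omega+C)^{-1}v_zu'$.

The normalization gives $1=|h_x(0)|^2\le2\|h_x\|_2\|J_x\|_2$. The Schwarz inequality gives $\rho|J_x|^2\le\langle u,Cu\rangle$ and $\mu_0\lambda_L^2|J_x|^2\le\|u\|^2$. Together with assumption 2, these yield

$$4AD\ge|\mu|\mu_0\omega\rho,\qquad4AK\ge|\mu|(\mu_0\omega\lambda_L)^2,\qquad K\le\omega\tau D. \tag{9}$$

## III. Results and Discussion

### A. The phase angle

The phase $\theta=\arg Z_s$ obeys

$$\frac\pi4-\frac{3\alpha}4\le\theta\le\max\Big(\frac{3\pi}8,\ \frac\pi4+\frac12\arctan\omega\tau\Big). \tag{10}$$

For the upper bound, put $\psi=\arctan\omega\tau$ and choose $\phi=\min(\pi/8,\ \pi/4-\psi/2)$. By Eq. (9), the second term of Eq. (8) has phase at most $\phi+\psi\le\pi/2-\phi$. The other three have phases at most $\pi/2-\phi$, $2\phi$ and $3\phi$. All four therefore lie in the sector $[3\phi-\pi/2,\ \pi/2-\phi]$. This sector is narrower than $\pi$, so it contains their sum.

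For the lower bound, choose $\phi=(\pi-\alpha)/4$. Every term then has phase at least $\pi/4-3\alpha/4$. Note that the upper bound does not involve the magnetic loss.

From now on $\mu$ is real. At $\phi=\pi/4$, Eq. (8) gives $\operatorname{Im}(e^{-i\pi/4}Z_s)\ge K>0$. Thus $\pi/4<\theta<\pi/2$, which is the statement $X_s>R_s>0$. Since $\eta=\tan(2\theta-\pi/2)$, the upper bound in Eq. (10) is Eq. (2c).

### B. Resistivity and plasma frequency

Projecting Eq. (8) on the direction $e^{i\beta}$ gives

$$\begin{aligned}|Z_s|\cos(\theta-\beta)={}&A\sin(\phi+\beta)+D\cos(\beta-\phi)+K\sin(\beta-\phi)\\&+S\cos(2\phi-\beta)+D_e\cos(3\phi-\beta)+K_e\sin(3\phi-\beta).\end{aligned} \tag{11}$$

Choose $\phi=\beta=\pi/2-\theta$. All six coefficients are nonnegative, so by Eq. (9)

$$|Z_s|\sin2\theta\ge A\sin2\theta+D\ge\sqrt{\mu\mu_0\omega\rho\,\sin2\theta}.$$

Squaring and using $|Z_s|^2\sin2\theta=2R_sX_s$ proves Eq. (2a).

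Next choose $\beta=\pi-\theta$ and $\phi=\beta/3$. Since $\pi/2<\beta<3\pi/4$, all coefficients are again nonnegative. Keeping the terms in $A$ and $K$ gives

$$|Z_s|^2\cos^22\theta\ge\mu(\mu_0\omega\lambda_L)^2\sin\frac{4\beta}3\sin\frac{2\beta}3 .$$

With $p=\cos(2\beta/3)\in(0,\tfrac12)$,

$$\sin\frac{4\beta}3\sin\frac{2\beta}3=2p(1-p^2)\ge\tfrac23(3p-4p^3)=-\tfrac23\cos2\theta .$$

Dividing by $-\cos2\theta>0$ proves Eq. (2b).

The Drude analysis (1) thus errs in a known direction. For $\mu=1$ it never underestimates the dc resistivity. It never overestimates the plasma frequency by more than a factor $\sqrt{3/2}$.

### C. A solvable metal and optimality

To test the bounds we use a diamond-shaped Fermi surface, as in Refs. [8,10]. It has four sheets of equal weight with velocities $(\pm v_x,0,\pm v_z)$. Let $C$ be zero on constants, $1/\tau_1$ on odd functions, and $1/\tau_2$ on $\operatorname{sgn}(v_xv_z)$. The resulting equations are those of a viscous charged fluid [6,7]. Put

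$$\ell=|v_z|\sqrt{\tau_1\tau_2},\qquad\tilde\ell=\frac{\ell}{\sqrt{1+i\omega\tau_2}},\qquad d=1+i\omega\tau_1,\qquad k=\frac{1+i}\delta,\qquad y=k\tilde\ell,$$

where $\delta=(2\rho/\omega\mu_0\mu)^{1/2}$.

Now $u$ is proportional to $j_x$, and Eq. (6) reduces to $\tilde\ell^{\,2}h''''-d\,h''+k^2h=0$. The two decay constants satisfy

$$p_1p_2=k/\tilde\ell,\qquad p_1+p_2=\sqrt{d+2y}\,/\tilde\ell .$$

The boundary condition fixes the ratio of the two exponentials, and $Z_s=m\int h\,dz$. We express the result through

$$W=\frac{Z_s^2}{i\omega\mu_0\mu\rho},\qquad\operatorname{Re}W=\frac{2R_sX_s}{\mu\mu_0\omega\rho},\qquad\eta=\frac{\operatorname{Im}W}{\operatorname{Re}W}.$$

| Surface | Condition at $z=0$ | $W$ |
|---|---|---|
| Back reflection ($P=1$) | $J=0$ | $d+2y$ |
| Specular | $J'=0$ | $(d+y)^2/(d+2y)$ |
| Diffuse, with $\tau_1=\tau_2$ | $\ell J'=dJ$ | $\frac14\big(\sqrt d+\sqrt{d+2y}\big)^2$ |

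At fixed $\rho$ and $\tau_1$, the parameter $y$ can have any modulus and any phase in $(0,\pi/4)$. Three conclusions follow.

- With back reflection and $\tau_1$ free, $W$ covers the region $\operatorname{Re}W>1$, $\operatorname{Im}W>0$. Local Drude metals supply its edge $\operatorname{Re}W=1$. So Eq. (2a) and $X_s>R_s>0$ describe **exactly** the impedances possible at a given dc resistivity.
- For fixed $\tau_1=\tau$, the same solution has $\eta=(\omega\tau+2\operatorname{Im}y)/(1+2\operatorname{Re}y)$. This takes every value between $0$ and $\max(1,\omega\tau)$, so Eq. (2c) is optimal for every $\omega\tau$.
- For the specular surface, $W=y/2+3d/4+d^2/[4(d+2y)]$. Letting $\tau_2\to\infty$ makes $y$ real, and then $y\to\infty$ gives $\operatorname{Im}W\to\frac34\omega\tau_1$. The best constant in Eq. (2b) therefore lies between $2/3$ and $3/4$.

The second point gives a sharp threshold. If $\eta>1$, that is $X_s/R_s>1+\sqrt2$, then $\omega\tau\ge\eta$ for every metal in our class. If $\eta<1$, the phase is compatible with every value of $\tau$.

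### D. Use of the dc resistivity

Below the threshold, an independent measurement of $\mu\rho$ restores a bound on $\tau$. Let $\vartheta=\arctan\eta<\pi/4$. For every $\psi$ with $\arctan\omega\tau\le\psi\le\pi/4$,

$$\frac{2R_sX_s}{\mu\mu_0\omega\rho}\ge G(\psi)\equiv\frac{\cos\vartheta\,\cos^22\psi}{\cos\psi\,\cos^2\frac12(\vartheta+3\psi)}. \tag{12}$$

To prove this, take $\phi=\pi/4-\psi/2$ and $\beta=\pi/4-3\psi/2$ in Eq. (11). The last three terms are nonnegative, and $K\le D\tan\psi$. Hence

$$|Z_s|\cos\tfrac12(\vartheta+3\psi)\ge A\cos2\psi+D\,\frac{\cos2\psi}{\cos\psi}\ge\cos2\psi\sqrt{\frac{\mu\mu_0\omega\rho}{\cos\psi}} .$$

Squaring and using $|Z_s|^2\cos\vartheta=2R_sX_s$ gives Eq. (12).

Any $\psi\in(0,\pi/4]$ for which the data violate Eq. (12) proves that $\omega\tau>\tan\psi$. Now $G(\vartheta)=1$ and $G'(\vartheta)=\tan\vartheta-\tan2\vartheta<0$, so $G>1$ just below $\vartheta$. It follows that **if the microwave and dc resistivities agree, so that Eq. (2a) is an equality, then $\omega\tau\ge\eta$**. No assumption of locality is needed.

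### E. Frequency dependence and mean free path

Suppose $\mu$ is independent of frequency, and define

$$\bar\tau=\rho\,\|C^{-1}j_x\|^2,\qquad\ell^2=\rho\,\langle v_zC^{-1}j_x,\,C^{-1}v_zC^{-1}j_x\rangle .$$

We assume $\ell$ is finite. The time $\bar\tau\le\tau$ is a mean transport time, and $\ell$ agrees with the length used in Sec. III C. A spherical Fermi surface with a single relaxation time has $\ell=v_F\tau/\sqrt5$. We show that for every $\nu>0$

$$\arctan\eta\le\frac{1+\sqrt{1+\nu^2}}{2\nu}\,\ln\Big(1+\nu\omega\bar\tau+2\sqrt{2\nu}\,\frac\ell\delta\Big). \tag{13}$$

Consider $w(s)=Z_s/\sqrt{s\mu_0\mu\rho}$. For $a=b$ and $\phi=b/2$, the angles (7) lie between $b/2$ and $3b/2$. So $w$ is holomorphic off the negative real axis, and $0\le\arg w\le\arg s$ in the upper half-plane.

For real $s>0$, the impedance is the minimum of $Q_1(u,u)$ subject to $\mathbf h_u(0)=\hat{\mathbf x}$. Keeping only the magnetic term and $\int\langle u,Cu\rangle$ gives $w\ge1$, by the argument leading to Eq. (9). The trial function $u=\rho J(z)C^{-1}j_x$ with $J(0)=0$ gives

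$$Q_1(u,u)\le\int\big[mh^2+\rho(1+s\bar\tau)J^2+\rho\ell^2J'^2\big]dz .$$

Minimizing the right side is the back-reflection problem solved above. Therefore

$$1\le w(s)^2\le1+s\bar\tau+2\ell\sqrt{s\mu_0\mu/\rho}. \tag{14}$$

We use the following representation (Ref. [14], Chap. 6). Let $w$ be holomorphic off $(-\infty,0]$, positive on $(0,\infty)$, and have $\operatorname{Im}w\ge0$ in the upper half-plane. Then

$$\ln w(s)=\text{const}+\int_0^\infty\Big(\frac t{1+t^2}-\frac1{t+s}\Big)\xi(t)\,dt,\qquad0\le\xi\le1 .$$

By Eq. (14), $w(0^+)=1$. Thus

$$\ln w(s)=\int_0^\infty\frac s{t+s}\,\xi(t)\,\frac{dt}t. \tag{15}$$

The real part at $s=i\omega$ shows that $|Z_s|/\sqrt\omega$ never decreases with frequency. The imaginary part is $\theta-\pi/4=\frac12\arctan\eta$. For all $t>0$,

$$\frac{\omega t}{t^2+\omega^2}\le\frac{1+\sqrt{1+\nu^2}}{2\nu}\,\frac{\nu\omega}{t+\nu\omega},$$

because the maximum of $x(x+\nu)/(x^2+1)$ is $\frac12(1+\sqrt{1+\nu^2})$. Inserting this in Eq. (15) and applying Eq. (14) at $s=\nu\omega$ proves Eq. (13).

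### F. Conductivity relaxation in the antiferromagnetic state

We apply these results to the value $\eta\approx0.09$ of Ref. [3], assuming that the sample is homogeneous and that its surface is flat and reciprocal.

The effect cannot be due to a change in a real permeability alone, since Eq. (13) forces $\eta\to0$ as $\bar\tau,\ell\to0$ for any $\mu$. With $\nu=1$ it gives

$$\omega\bar\tau+2\sqrt2\,\ell/\delta\ge0.077 .$$

The carriers below $T_N$ must therefore have an appreciable memory, in time or in space. This part of the conclusion of Ref. [3] holds without the Drude model.

The value $\omega\tau\approx0.09$ does not follow from the impedance alone, because $\eta$ is far below the threshold. As $\tau_1,\tau_2\to0$ at fixed $\ell$, the back-reflection solution has $\eta=2\ell/(\delta+2\ell)$. It reproduces both $R_s$ and $X_s$ with $\ell\approx0.05\,\delta$ and a dc resistivity 9% below the Drude estimate.

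The ambiguity persists for ordinary parameters. The diffuse solution gives, to first order,

$$\eta\simeq\omega\tau\,\big(1+|v_z|/\omega\delta\big).$$

As an illustration, take $\mu=1$, $\rho=2\ \mu\Omega$ cm and $|v_z|=10^5$ m/s. At 10 GHz, $\delta=0.71\ \mu$m and the bracket is 3.2. The same phase then corresponds to $\omega\tau\approx0.03$.

A comparison with the dc resistivity could decide the matter, but it must be accurate. For $\eta=0.09$, $G(3\vartheta/5)\approx1.0016$. Agreement of $2R_sX_s$ with $\mu\mu_0\omega\rho$ to 0.15% would thus prove $\omega\tau>0.05$. On the other hand, the specular solution with $\tau_1,\tau_2\to0$ and $\ell\approx0.29\,\delta$ has $\eta\approx0.09$ and $\operatorname{Re}W\approx1.034$. A discrepancy of that size is compatible with no relaxation at all.

## IV. Conclusion

The three Drude relations used to interpret the impedance of DyNi₂B₂C survive in general Boltzmann theory as the inequalities (2). For real permeability, the reactance always exceeds the resistance, and the microwave resistivity is never below $\mu\rho$. The Drude estimate of $\omega\tau$ is a guaranteed lower bound when $X_s/R_s>1+\sqrt2$, or when the two resistivities agree. For DyNi₂B₂C the reported phase establishes relaxation or nonlocality, but does not distinguish between them.

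The bounds (2a) and (2c) are optimal. We have not determined the best constant in Eq. (2b) within $[2/3,3/4]$, and we do not claim that Eqs. (12) and (13) are optimal. The exact range of $Z_s$ when $\rho$ and $\tau$ are both prescribed remains open.
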